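\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Dd}{\mathbb{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\rel}{t_{\mathrm{rel}}}
\newcommand{\mix}{t_{\mathrm{mix}}}
\newcommand{\tv}{\mathrm{tv}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator*{\osc}{osc}

\title[Cutoff under arbitrary time changes]{Cutoff and the product condition under arbitrary time changes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
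We study the convergence to equilibrium of random walks with arbitrary holding times, and of diffusions with arbitrary heat capacity. If the space is doubling and harmonic functions satisfy a Harnack inequality in annuli, we prove that the total variation mixing window is $O(\sqrt{\rel\mix})$, with a constant independent of the speed measure. Thus Peres' product condition is equivalent to cutoff for all time changes of uniformly elliptic walks and diffusions in any fixed dimension $n\ge2$. This extends the one-dimensional theorem of Ding, Lubetzky and Peres. For $n\ge3$, cutoff occurs exactly when the ratio of two explicit norms of the speed measure diverges. Finally, for arbitrary metrics on a closed orientable surface of genus $\gamma$, the product condition implies pre-cutoff with ratio $\gamma+1$, and this ratio is optimal.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Setting and motivation}
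We consider a reversible Markov process $X$ on a space $V$ in one of two settings.

\smallskip\noindent
\emph{Graphs.} Here $V$ is a finite connected graph with at least two vertices and graph distance $d$. Edges carry conductances $c_{xy}=c_{yx}>0$, and vertices carry masses $\mu(x)>0$. The process jumps from $x$ to a neighbour $y$ at rate $c_{xy}/\mu(x)$. We put
\[
c_x=\sum_y c_{xy},\qquad \cE(f)=\sum_{\{x,y\}}c_{xy}\big(f(x)-f(y)\big)^2 .
\]

\noindent
\emph{Manifolds.} Here $V$ is a closed connected Riemannian manifold of dimension $n\ge 2$ with distance $d$, and $X$ is the diffusion associated with
\begin{equation}\label{pde}
\beta(x)u_t-\operatorname{div}(\bA(x)\nabla u)=0 .
\end{equation}
The coefficient $\bA$ is measurable and symmetric, with eigenvalues in $[\nu,\nu^{-1}]$ for some $\nu\in(0,1]$. We put $\mu=\beta\,dx$ and $\cE(f)=\int\langle \bA\nabla f,\nabla f\rangle\,dx$. So that $X$ can be started at every point, we take $\beta>0$ with $\beta\in L^q(V)$ for some $q>n/2$. No constant below depends on $q$ or on $\beta$.

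\smallskip
The measure $\mu$ is called the speed measure. Changing it alters the clock of $X$ but not its trajectories. The equilibrium is $\pi=\mu/\mu(V)$, and the relaxation time $\rel$ is the best constant in
\begin{equation}\label{poincare}
\int (f-\pi(f))^2\,d\mu\le \rel\,\cE(f).
\end{equation}
Let $\tv_x(t)=\|\Pp_x(X_t\in\cdot)-\pi\|_{\mathrm{TV}}$, and define
\[
t_x(\epsilon)=\inf\{t\ge0:\tv_x(t)\le\epsilon\},\qquad \mix(\epsilon)=\sup_{x\in V}t_x(\epsilon).
\]
The argument $\epsilon=1/4$ is omitted. A sequence of processes has \emph{cutoff} if $\mix(\epsilon)/\mix(1-\epsilon)\to1$ for every $\epsilon\in(0,1/4]$. It has \emph{pre-cutoff} if the upper limit of this ratio is bounded uniformly in $\epsilon$. Testing with a first eigenfunction gives
\begin{equation}\label{rel-mix}
\mix(\epsilon)\ge\rel\log\frac1{2\epsilon},
\end{equation}
so cutoff forces the \emph{product condition} $\mix/\rel\to\infty$.

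In 2004, Peres \cite{Peres} conjectured that the product condition is also sufficient in natural classes of chains. Examples of Aldous and Pak show that some restriction is needed \cite[Chapter 18]{LP}. Finding the classes for which the conjecture holds is a central problem in the subject; see \cite{BHP} and \cite[Section 1.5]{Salez-notes}.

Ding, Lubetzky and Peres \cite{DLP} proved the conjecture for birth-and-death chains. In continuous time, such a chain is a one-dimensional Brownian motion run with an arbitrary finitely supported speed measure. This paper answers the corresponding question in higher dimensions: does the product condition characterize cutoff whatever the speed measure is?

\subsection{Main results}
Our hypotheses do not involve $\mu$. A function $u$ is \emph{harmonic} in $U$ if $\sum_yc_{xy}(u(y)-u(x))=0$ for $x\in U$, or, on a manifold, if $\operatorname{div}(\bA\nabla u)=0$ weakly in $U$. On a graph, $u\ge0$ means that $u\ge0$ on all of $V$. We assume that there is $K\ge4$ such that the following hold for all $o\in V$ and $r>0$.
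\begin{itemize}
\item[(H1)] The closed ball $\bar B(o,2r)$ can be covered by $K$ closed balls of radius $r$.
\item[(H2)] If $u\ge0$ is harmonic in $\{r/K<d(o,\cdot)<Kr\}$, then $u(y)\le Ku(z)$ whenever $d(o,y),d(o,z)\in[r,2r]$.
\item[(H3)] If $V$ is a graph, then $c_{xy}\ge c_x/K$ for all neighbours $x,y$.
\end{itemize}

Condition (H2) follows by chaining from the usual elliptic Harnack inequality and (H3), provided that any two points of $\{r\le d(o,\cdot)\le2r\}$ are joined by a path of length at most $Cr$ that avoids $B(o,r/C)$. Hence, by \cite{Delmotte}, the hypotheses hold with $K=K(n,\nu)$ on the tori $(\Z/\ell\Z)^n$ and the boxes $\{1,\dots,\ell\}^n$, for $n\ge2$, $\ell\ge3$ and arbitrary conductances in $[\nu,\nu^{-1}]$. By Moser's inequality \cite[Chapter 8]{GT}, they hold for \eqref{pde} with $K=K(V,\nu)$.

\begin{theorem}\label{main}
Assume \textup{(H1)--(H3)}. There is $N=N(K)$ such that, for every speed measure $\mu$, every $x\in V$ and every $\epsilon\in(0,1/4]$,
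\begin{equation}\label{window-x}
t_x(\epsilon)-t_x(1-\epsilon)\le N\epsilon^{-1/2}\sqrt{\rel(t_x+\rel)} .
\end{equation}
Consequently,
\begin{equation}\label{window}
\mix(\epsilon)-\mix(1-\epsilon)\le N\epsilon^{-1/2}\sqrt{\rel\mix}.
\end{equation}
A sequence of processes satisfying \textup{(H1)--(H3)} with a common $K$ has cutoff if and only if it satisfies the product condition.
\end{theorem}

In dimension $n\ge3$ the criterion becomes explicit. Let $\kappa(x,y)=(1+d(x,y))^{2-n}$ on $(\Z/\ell\Z)^n$, and $\kappa(x,y)=d(x,y)^{2-n}$ on a manifold. Let $\cK(\mu)$ and $\cM(\mu)$ be the norms of the operator $f\mapsto\int\kappa(\cdot,y)f(y)\,d\mu(y)$ on $L^\infty(\mu)$ and on $L^2(\mu)$, respectively. Thus
\[
\cK(\mu)=\sup_{x\in V}\int\kappa(x,y)\,d\mu(y)
\]
is the Kato norm of $\mu$.

\begin{theorem}\label{explicit}
Let $n\ge3$. Consider either \eqref{pde} on a fixed manifold $V$, or a walk on $(\Z/\ell\Z)^n$ with conductances in $[\nu,\nu^{-1}]$ and $\max_x\pi(x)\le1/2$. Then
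\[
N^{-1}\cM(\mu)\le\rel\le N\cM(\mu),\qquad N^{-1}\cK(\mu)\le\mix\le N\cK(\mu),
\]
where $N=N(V,\nu)$ or $N=N(n,\nu)$, respectively. In particular, cutoff occurs if and only if $\cK(\mu)/\cM(\mu)\to\infty$.
\end{theorem}

So in this class neither the order of the mixing time nor the presence of cutoff depends on the conductances. For example, if $\mu(y)$ is comparable to $(1+d(0,y))^{-2}$ on $(\Z/\ell\Z)^n$, then $\cM(\mu)$ is bounded by Hardy's inequality, while $\cK(\mu)$ is of order $\log\ell$. There is then cutoff as $\ell\to\infty$, for every choice of conductances in $[\nu,\nu^{-1}]$.

On a surface, a conformal change of metric is a time change of Brownian motion. Theorem \ref{main} therefore settles the problem within each conformal class. If the conformal class may vary as well, the answer is governed by the genus.

\begin{theorem}\label{surfaces}
Let $\gamma\ge0$ be an integer, and take $\bA=I$ and $\beta=1$.
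\begin{itemize}
\item[(i)] For every $\epsilon\in(0,1/4]$ there is $N=N(\gamma,\epsilon)$ such that, on every smooth closed orientable Riemannian surface of genus $\gamma$,
\[
\mix(\epsilon)\le(\gamma+1)\,\mix(1-\epsilon)+N\sqrt{\rel\mix}.
\]
\item[(ii)] There are $\epsilon_0=\epsilon_0(\gamma)>0$ and a sequence of such surfaces satisfying the product condition for which $\mix(\epsilon)/\mix(1-\epsilon)\to\gamma+1$ whenever $0<\epsilon\le\epsilon_0$.
\end{itemize}
\end{theorem}

\subsection{Difficulties and approach}
An arbitrary speed measure need not be doubling, so we have no uniform heat kernel bounds or curvature bounds. The proofs for paths and trees use cut vertices in two ways. A central vertex marks the moment of mixing, and the vertices on the way to it split the hitting time into independent parts. In higher dimensions there are no cut vertices, and hitting a single point may take much longer than mixing.

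We work with harmonic functions, which are unaffected by the time change. The central vertex is replaced by a wide annulus with a fixed fraction of the mass on each side. The process mixes within time $O(\rel)$ after it reaches the side of this annulus that is far from its starting point. On the way, it leaves a nested family of sets, consisting first of balls about the starting point and then of complements of balls about the centre of the annulus. The Harnack inequality makes the successive crossing times weakly correlated, and \eqref{poincare} bounds their second moments.

For Theorem \ref{surfaces} there is no uniform Harnack inequality, and we follow the sublevel sets of a Green function instead. Their genus changes at most $\gamma$ times. Between two changes the process effectively moves in a conformal disc, where the previous variance estimate applies.

\subsection{Related literature}
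The product condition characterizes cutoff in $L^p$ for $p>1$ \cite{CSC}. For birth-and-death chains, it characterizes cutoff in separation \cite{DSC} and in total variation \cite{DLP}. The work closest to ours is that of Basu, Hermon and Peres \cite{BHP}. They prove \eqref{window} for weighted trees, and they also treat chains with bounded jumps on an interval. We follow the general plan of \cite{DLP,BHP}, which is to reduce mixing to a hitting time and split that time into crossing times. For the relation between mixing and hitting large sets, see also \cite{PS}. The new ingredients here are the choice of the target and of the nested sets, the use of the elliptic Harnack inequality, and the topological decomposition on surfaces.

The conjecture is also known for exclusion with reservoirs \cite{Salez-excl} and for non-negatively curved diffusions \cite{Salez-diff}. Pedrotti and Salez \cite{PeS} obtain cutoff from a local variant of the product condition. Recent results on abelian and nilpotent groups are in \cite{BHS,HHS}, and cutoff on hyperbolic manifolds is studied in \cite{GK,BM}. To our knowledge, these works do not give a criterion that is uniform over all speed measures in dimension $n\ge2$.

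On general graphs of bounded degree, both the order of the mixing time and cutoff are sensitive to bounded changes of the conductances \cite{DP,HP}. The order is stable on trees \cite{PS} and on tori with the usual speed \cite{DP}. Theorem \ref{explicit} extends the latter result, for $n\ge3$, to general speeds. The example in Theorem \ref{surfaces}(ii) iterates Aldous' idea of offering the process two routes with different travel times.

\subsection{Organization of the paper}
Section \ref{sec-exit} compares mixing times with exit times. Section \ref{sec-var} contains the variance estimate and the proof of Theorem \ref{main}. Theorem \ref{explicit} is proved in Section \ref{sec-explicit}, and Theorem \ref{surfaces}(i) in Section \ref{sec-surf}. The surfaces of Theorem \ref{surfaces}(ii) are constructed in Appendix \ref{app}. The constant $N$ may change from line to line, and it never depends on $\mu$.

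\section{Green functions, exit times, and mixing}\label{sec-exit}

\subsection{Preliminaries}
Put $D=\rel/\mu(V)$, so that $\Var_\pi f\le D\cE(f)$. Since $\pi(f)^2\le\pi(f\ne0)\,\pi(f^2)$, inequality \eqref{poincare} gives
\begin{equation}\label{dirichlet}
\pi(f=0)\int f^2\,d\mu\le\rel\,\cE(f).
\end{equation}
On a graph, every set $U$ is called open, and $\partial U$ is the set of vertices outside $U$ with a neighbour in $U$. For an open set $U$ with $\pi(U^c)>0$, let
\[
T_U=\inf\{t\ge0:X_t\notin U\},\qquad \lambda_U=\rel/\pi(U^c).
\]

We use the following standard facts; for manifolds see \cite[Chapters 4 and 6]{FOT} and \cite[Chapter 8]{GT}. The Green function $G_U(x,y)$ is symmetric and independent of $\mu$, and
\[
\E_x\int_0^{T_U}f(X_t)\,dt=\int G_U(x,y)f(y)\,d\mu(y).
\]
If $f$ is continuous with finite energy and $H_Uf(y)=\E_yf(X_{T_U})$, then $H_Uf$ is harmonic in $U$ and
\begin{equation}\label{orth}
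\cE(H_Uf)+\cE(f-H_Uf)=\cE(f).
\end{equation}
For bounded $f$ and $t>0$, the functions $P_tf=\E_\cdot f(X_t)$ and $\partial_tP_tf$ are continuous and have finite energy.

By \eqref{dirichlet}, the bottom of the Dirichlet spectrum in $U$ is at least $1/\lambda_U$. Hence
\begin{equation}\label{exit-pi}
\Pp_\pi(T_U>s)\le e^{-s/\lambda_U},\qquad \int_U\E_yT_U\,d\mu(y)\le\lambda_U\,\mu(U).
\end{equation}
For $g=G_U(x,\cdot)$ and $s>0$ we have $\cE(g\wedge s)\le s$. Applying \eqref{dirichlet} to $g\wedge s$ gives
\begin{equation}\label{weak}
s\,\mu(g\ge s)\le\lambda_U .
\end{equation}

\subsection{Central measures}
The next definition describes initial laws from which the process mixes in time $O(\rel)$.

\begin{definition}
A probability measure $\omega$ is \emph{$L$-central} if, for every continuous $f$ of finite energy,
\[
\int|f-\pi(f)|\,d\omega\le L\sqrt{D\cE(f)} .
\]
\end{definition}

\begin{lemma}\label{mix-exit}
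Let $U$ be open with $\pi(U^c)>0$, and let $x\in V$ and $t,s\ge0$.
\begin{itemize}
\item[(i)] We have $\tv_x(t)\ge\Pp_x(T_U>t+s)-e^{-s/\lambda_U}$.
\item[(ii)] If the law $\omega$ of $X_{T_U}$ under $\Pp_x$ is $L$-central and $s\ge2\rel$, then
\[
\tv_x(t+s)\le\Pp_x(T_U>t)+Le^{-s/\rel}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $\varphi(y)=\Pp_y(T_U>s)$. Then $\Pp_x(T_U>t+s)\le P_t\varphi(x)\le\pi(\varphi)+\tv_x(t)$, and (i) follows from \eqref{exit-pi}.

For (ii), let $f$ be an indicator function. For $r\ge2\rel$, the spectral theorem gives
\[
D\cE(\partial_rP_rf)\le\rel\sup_{\lambda\ge1/\rel}\lambda^3e^{-2\lambda r}=\rel^{-2}e^{-2r/\rel}.
\]
Since $\pi(\partial_rP_rf)=0$, it follows that
\[
\int\sup_{r\ge s}|P_rf-\pi(f)|\,d\omega\le\int_s^\infty\!\!\int|\partial_rP_rf|\,d\omega\,dr\le Le^{-s/\rel}.
\]
By the strong Markov property at $T_U$, the quantity $|P_{t+s}f(x)-\pi(f)|$ is at most $\Pp_x(T_U>t)$ plus the left-hand side above.
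\end{proof}

\begin{lemma}\label{central}
Let $U$ be open, $x\in U$ and $F\subset U$, with $\pi(U^c)\ge1/L$ and $\pi(F)\ge1/L$. Suppose that $u(x)\le L\inf_Fu$ for every $u\ge0$ harmonic in $U$. Then the law of $X_{T_U}$ under $\Pp_x$ is $N(L)$-central.
\end{lemma}

\begin{proof}
Let $\phi=|f-\pi(f)|$ and $u=H_U\phi$. By \eqref{poincare}, \eqref{dirichlet} and \eqref{orth},
\[
\E_x\phi(X_{T_U})=u(x)\le L^2\pi(u)\le L^2\big(\pi(\phi)+\|u-\phi\|_{L^2(\pi)}\big)\le L^2(1+\sqrt L)\sqrt{D\cE(f)}.\qedhere
\]
\end{proof}

\section{Variance estimates and proof of Theorem \ref{main}}\label{sec-var}

Theorem \ref{main} rests on the following result.

\begin{theorem}\label{target}
Assume \textup{(H1)--(H3)}. There is $N=N(K)$ with the following property. For every $x\in V$ there is an open set $U$ such that $\pi(U^c)\ge1/N$, the law of $X_{T_U}$ under $\Pp_x$ is $N$-central, and
\begin{equation}\label{variance}
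\Var_xT_U\le N\rel\,(\E_xT_U+\rel).
\end{equation}
\end{theorem}

We first prove \eqref{variance} for abstract nested families of sets, and then construct such families.

\subsection{Nests}
Hypotheses (H1)--(H3) are not used in this subsection.

\begin{definition}
Let $L\ge2$. An \emph{$L$-nest at $x$} is a sequence of open sets $U_0\supset U_1\supset\cdots$ with $\pi(U_0^c)>0$ and the following properties.
\begin{itemize}
\item[(a)] On a manifold, the $U_j$ are eventually balls shrinking to their centre $x$. On a graph, there is $m\ge1$ such that $U_m=\{x\}$ and $U_j=\emptyset$ for $j>m$.
\item[(b)] For $j\ge1$, the shell $A_j=U_j\setminus U_{j+1}$ contains $\partial U_{j+1}$.
\item[(c)] For $j\ge1$, every $u\ge0$ harmonic in $U_{j-1}\setminus\{x\}$ satisfies $u(y)\le Lu(z)$ for $y,z\in A_j$.
\end{itemize}
We write $T_j=T_{U_j}$.
\end{definition}

\begin{lemma}\label{decorrelation}
Let $(U_j)$ be an $L$-nest at $x$, let $w\ge0$ be bounded and measurable, and put $\xi_j=\int_{T_{j+1}}^{T_j}w(X_t)\,dt$. Then
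\[
\Var_x\Big(\int_0^{T_1}w(X_t)\,dt\Big)\le N(L)\sum_{j\ge1}\E_x\xi_j^2 .
\]
\end{lemma}

\begin{proof}
By (b), (c) and the maximum principle, for $j\ge1$,
\begin{equation}\label{harnack-nest}
\sup_{U_j}u\le L\inf_{U_j}u\qquad\text{if $u\ge0$ is harmonic in $U_{j-1}$.}
\end{equation}
If $u$ is bounded and harmonic in $U_j$, then $(u-\inf_{U_j}u)_+$ is harmonic in $U_{j+1}$ by (b). Applying \eqref{harnack-nest} to this function gives
\begin{equation}\label{osc}
\osc_{U_{j+2}}u\le\theta^2\osc_{U_j}u,\qquad \theta=(1-1/L)^{1/2}.
\end{equation}

The function $u_j(y)=\E_y\xi_j$ is non-negative, and it is harmonic in $U_{j+1}$. Let $l\ge j+3$ with $U_l\neq\emptyset$. By \eqref{harnack-nest} and \eqref{osc},
\[
\osc_{U_{l-1}}u_j\le N\theta^{l-j}u_j(x).
\]
The variable $\xi_l$ is determined by the path up to time $T_l$, and $X_{T_l}\in U_{l-1}$. The strong Markov property therefore gives
\[
|\Cov_x(\xi_l,\xi_j)|=\big|\E_x\big[\xi_l\big(u_j(X_{T_l})-u_j(x)\big)\big]\big|\le N\theta^{l-j}\,\E_x\xi_l\,\E_x\xi_j .
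\]
Using the Cauchy--Schwarz inequality for $|l-j|\le2$, we obtain
\[
|\Cov_x(\xi_l,\xi_j)|\le N\theta^{|l-j|}\big(\E_x\xi_l^2+\E_x\xi_j^2\big)\qquad\text{for all } j,l\ge1 .
\]
By (a), $\int_0^{T_1}w(X_t)\,dt=\sum_{j\ge1}\xi_j$. It remains to sum over $j$ and $l$.
\end{proof}

\begin{lemma}\label{nest-variance}
If $(U_j)$ is an $L$-nest at $x$ and $\pi(U_0^c)\ge1/L$, then \eqref{variance} holds for $U=U_1$ with $N=N(L)$.
\end{lemma}

\begin{proof}
Take $w=1$, and note that $\lambda_{U_j}\le L\rel$ for all $j$. Let $g_j=G_{U_j}(x,\cdot)$. For $j\ge1$ with $U_j\ne\emptyset$, put $\alpha_j=\sup_{A_j}g_{j-1}$. By symmetry of the Green functions and the strong Markov property,
\[
g_{j-1}(y)-g_{j+1}(y)=\E_y\,g_{j-1}(X_{T_{j+1}}).
\]
If $y\in U_j$, then $X_{T_{j+1}}\in A_j$ by (b). Thus (c) yields
\begin{equation}\label{flat}
\alpha_j/L\le g_{j-1}-g_{j+1}\le\alpha_j\qquad \mu\text{-a.e. in }U_j .
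\end{equation}

The expected occupation measure of $X$ during $[T_{j+1},T_j)$ is $(g_j-g_{j+1})\,d\mu$. Since $g_j\le g_{j-1}$, we get from \eqref{flat} and \eqref{exit-pi} that
\begin{equation}\label{second}
\E_x\xi_j^2=2\int_{U_j}(g_j-g_{j+1})(y)\,\E_yT_j\,d\mu(y)\le2L\rel\,\alpha_j\,\mu(U_j).
\end{equation}
For $j\ge2$, the lower bound in \eqref{flat} gives $\alpha_j\mu(U_j)\le L\,\E_x(\xi_{j-1}+\xi_j)$. For $j=1$, it gives $g_0\ge\alpha_1/L$ in $U_1$, so $\alpha_1\mu(U_1)\le L^2\rel$ by \eqref{weak}. Hence
\[
\sum_{j\ge1}\E_x\xi_j^2\le N\rel(\E_xT_1+\rel),
\]
and Lemma \ref{decorrelation} applies.
\end{proof}

\subsection{Construction of nests}
Now assume (H1)--(H3), and let all constants depend only on $K$. Let $Q$ be the smallest power of two with $Q\ge4K$, and let $Q^\Z$ be the set of its integer powers. We say that $u\ge0$ is \emph{comparable} on a set if $u(y)\le Nu(z)$ for all $y,z$ in that set.

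\begin{lemma}\label{centre}
At least one of the following holds.
\begin{itemize}
\item[(i)] There are $o\in V$ and $r\in Q^\Z$, with $r\ge1$ if $V$ is a graph, such that $\pi(\bar B(o,r))\ge1/N$ and $\pi(\bar B(z,Q^5r))<1/2$ for all $z\in V$.
\item[(ii)] The space $V$ is a graph, and $\pi(o)\ge1/N$ for some vertex $o$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that $V$ is a graph in which some closed ball of radius $Q^5$ has $\pi$-measure at least $1/2$. By (H1) this ball has at most $N$ vertices, so (ii) holds.

In all other cases there is a smallest $r_*\in Q^\Z$ for which some closed ball of radius $r_*$ has $\pi$-measure at least $1/2$. On a manifold this is because $\pi$ has no atoms, and on a graph we have $r_*\ge Q^6$. Put $r=Q^{-6}r_*$ and cover that ball by $N$ closed balls of radius $r$. One of them gives (i).
\end{proof}

Write $B(x,s)=\{d(x,\cdot)<s\}$ and, for a given point $o$, write $W(s)=\{d(o,\cdot)>s\}$. On a graph, the sequences below are stopped at $B(x,1)=\{x\}$ and continued by empty sets.

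\begin{lemma}\label{two-nests}
\textup{(i)} Let $R\in Q^\Z$ satisfy $\pi(B(x,R))<1$, with $R\ge Q$ if $V$ is a graph. Then $U_j=B(x,Q^{-j}R)$ is an $N$-nest at $x$.

\textup{(ii)} Let $r\in Q^\Z$ and $d(x,o)\ge Q^2r$. If $V$ is a graph, assume also that $r\ge Q^{-2}$ and $d(x,o)\ge Q$. Then there is an $N$-nest at $x$ with $U_0=W(r)$ and $U_1=W(Qr)$.
\end{lemma}

\begin{proof}
Apply (H2) to consecutive dyadic annuli, which overlap along spheres. For $a\in Q^\Z$ and $z\in V$ we find that
\begin{equation}\label{chain}
\begin{gathered}
\text{every $u\ge0$ harmonic in $\{a/K<d(z,\cdot)<KQa\}$}\\
\text{is comparable on $\{a\le d(z,\cdot)\le Qa\}$.}
\end{gathered}
\end{equation}
This proves (i), since properties (a) and (b) are clear.

For (ii), let $R=d(x,o)$. Choose $k\ge1$ so that $\rho=Q^kr$ satisfies $Q\rho\le R<Q^2\rho$. On a graph, $\rho\ge1$. Define
\[
U_j=W(Q^jr)\quad(0\le j\le k),\qquad U_j=B(x,Q^{k+1-j}\rho)\quad(j>k).
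\]
Properties (a) and (b) hold; on a graph, note that the radii are integers for $j\ge2$. For $1\le j<k$, property (c) follows from \eqref{chain} with $z=o$. For $j>k$ it follows from \eqref{chain} with $z=x$, because $B(x,K\rho)\subset U_k$. It is trivial for the shell $\{x\}$.

It remains to treat $j=k$. Let $u\ge0$ be harmonic in $W(\rho/Q)\setminus\{x\}$. By (H2), $u$ is comparable on each of the spheres $\{d(o,\cdot)=\rho\}$ and $\{d(x,\cdot)=\rho\}$. Join these spheres by the middle part of a geodesic from $o$ to $x$. For each point $z$ of this part, $u$ is harmonic in $B(z,\rho/2)$.

If $V$ is a manifold, or if $\rho\ge Q$, then (H2) and the maximum principle show that $u$ is comparable on $\bar B(z,\rho/Q)$. A chain of at most $Q^3$ such balls links the two spheres. If $V$ is a graph and $\rho=1$, we use (H3) along at most $Q^2$ edges instead. In both cases $u$ is comparable on the union of the two spheres. By the maximum principle it is comparable on
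\[
A_k=\{d(o,\cdot)>\rho\}\cap\{d(x,\cdot)\ge\rho\}.\qedhere
\]
\end{proof}

\subsection{Proofs of Theorems \ref{target} and \ref{main}}

\begin{proof}[Proof of Theorem \ref{target}]
In the first two cases, $o$ and $r$ are as in Lemma \ref{centre}(i).

\smallskip\noindent
\textbf{Case 1: $d(x,o)<Q^2r$.} Use the nest $U_j=B(x,Q^{5-j}r)$, and take $U=U_1$. Since $\pi(U_0^c)>1/2$, Lemma \ref{nest-variance} gives \eqref{variance}. The set $F=\bar B(o,r)$ is contained in $U_2$. By \eqref{harnack-nest} and Lemma \ref{central}, the exit law is $N$-central.

\smallskip\noindent
\textbf{Case 2: $d(x,o)\ge Q^2r$.} Use the nest of Lemma \ref{two-nests}(ii), and take $U=U_1=W(Qr)$. Since $U_0^c=\bar B(o,r)$, Lemma \ref{nest-variance} gives \eqref{variance}. By (H2) and the maximum principle, every $u\ge0$ harmonic in $U$ is comparable on $F=\{d(o,\cdot)\ge Q^2r\}$. This set contains $x$, and $\pi(F)>1/2$. So Lemma \ref{central} applies again.

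\smallskip\noindent
\textbf{Case 3: alternative (ii) of Lemma \ref{centre} holds.} Take $U=V\setminus\{o\}$. The exit law is $\delta_o\le N\pi$, which is $N$-central by \eqref{poincare}. If $d(x,o)\ge Q$, then \eqref{variance} follows from Lemma \ref{two-nests}(ii) with $r=Q^{-2}$ and Lemma \ref{nest-variance}.

Suppose that $d(x,o)<Q$. By (H3), each edge of a geodesic from $o$ to $x$ has conductance at least $K^{-Q}c_o$. Since $G_U(x,x)$ is the effective resistance between $x$ and $o$, we get $G_U(x,\cdot)\le G_U(x,x)\le N/c_o$. Moreover, \eqref{dirichlet} for $f=\mathbf 1_U$ gives $\mu(U)\le\lambda_Uc_o$. By \eqref{exit-pi},
\[
\E_xT_U^2=2\int G_U(x,y)\,\E_yT_U\,d\mu(y)\le N\lambda_U^2\le N\rel^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $U$ from Theorem \ref{target}, and put $\tau=\E_xT_U$ and $\sigma=\sqrt{\rel(\tau+\rel)}$. By Chebyshev's inequality,
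\[
\Pp_x\big(|T_U-\tau|\ge N\epsilon^{-1/2}\sigma\big)\le\epsilon/3 .
\]
Apply both parts of Lemma \ref{mix-exit} with $s=N\rel\log(1/\epsilon)$, where $N$ is so large that the exponential terms are at most $\epsilon/3$. Since $s\le N\epsilon^{-1/2}\sigma$, we obtain
\begin{equation}\label{located}
\tau-N\epsilon^{-1/2}\sigma\le t_x(1-\epsilon)\le t_x(\epsilon)\le\tau+N\epsilon^{-1/2}\sigma .
\end{equation}
For $\epsilon=1/4$, Young's inequality gives $\tau\le N(t_x+\rel)$. Thus \eqref{located} implies \eqref{window-x}. Taking the supremum over $x$ and using \eqref{rel-mix} gives \eqref{window}. The last assertion of the theorem follows from \eqref{window} and \eqref{rel-mix}.
\end{proof}

\section{Explicit estimates and proof of Theorem \ref{explicit}}\label{sec-explicit}

Let $dy$ denote counting measure or Riemannian volume, and let $\bar f$ be the mean of $f$ with respect to it. Set $\ell=1$ on a manifold, and put
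\[
\|f\|^2=\cE(f)+\ell^{-2}\int f^2\,dy .
\]
We have the Poincar\'e inequality $\|f-\bar f\|^2\le N\cE(f)$ and the Sobolev inequality $\|f\|_{L^{2n/(n-2)}(dy)}\le N\|f\|$. Let $\Gamma$ be the Green function of the form $\|\cdot\|^2$. The Gaussian estimates of \cite{Delmotte,SC} give the standard bounds
\begin{equation}\label{green}
N^{-1}\kappa\le\Gamma\le N\kappa,\qquad G_{B(x,2r)}(x,y)\ge N^{-1}\kappa(x,y)\quad\text{if }d(x,y)\le r .
\end{equation}
By duality, the best constant in $\int f^2d\mu\le C\|f\|^2$ is the norm of the kernel $\Gamma$ on $L^2(\mu)$. It is therefore comparable to $\cM=\cM(\mu)$. Schur's test gives $\cM\le\cK=\cK(\mu)$.

By Lemma \ref{centre}, there is a ball $F=\bar B(o,r)$ such that $\pi(F)\ge1/N$ and every closed ball of radius $2r$ has $\pi$-measure at most $1/2$. In alternative (ii) of that lemma we take $r=0$ and use the assumption $\max\pi\le1/2$.

\begin{proof}[Proof of Theorem \ref{explicit}]
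\textbf{Step 1: the relaxation time.} The Poincar\'e inequality gives
\begin{equation}\label{unweighted}
\int(f-\bar f)^2\,d\mu\le N\cM\,\cE(f),
\end{equation}
so $\rel\le N\cM$. Conversely, let $\zeta=\min\{1,(2-d(o,\cdot)/r)_+\}$ if $r>0$, and $\zeta=\mathbf 1_{\{o\}}$ if $r=0$. The H\"older and Sobolev inequalities give $\cE(\zeta f)\le N\|f\|^2$. By \eqref{dirichlet}, $\int_Ff^2\,d\mu\le N\rel\|f\|^2$. Hence
\[
\mu(V)\,\pi(f)^2\le N\int_Ff^2\,d\mu+N\int_F(f-\pi(f))^2\,d\mu\le N\rel\|f\|^2 .
\]
Together with \eqref{poincare}, this gives $\cM\le N\rel$.

\smallskip\noindent
\textbf{Step 2: lower bound for the mixing time.} Testing the kernel with $\mathbf 1_F$ gives
\begin{equation}\label{far}
\mu(V)\inf_{F\times F}\kappa\le N\cM .
\end{equation}
If $r=0$, this already shows that $\cK\le N\cM$. Let $r>0$ and $x\in V$. From any starting point, the process is outside $B(x,2r)$ at time $\mix$ with probability at least $1/4$. So $\E_xT_{B(x,2r)}\le4\mix$, and \eqref{green} gives
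\[
\int_{\bar B(x,r)}\kappa(x,y)\,d\mu(y)\le N\mix .
\]
The integral over the complement is at most $N\cM$ by \eqref{far}. In both cases, Step 1 and \eqref{rel-mix} give $\cK\le N\mix$.

\smallskip\noindent
\textbf{Step 3: upper bound for the mixing time.} Given $x$, take $U$ from Theorem \ref{target} and put $h(y)=\E_yT_U$. By \eqref{exit-pi}, $\cE(h)=\int h\,d\mu\le N\rel\mu(V)$. By \eqref{dirichlet}, \eqref{unweighted} and Step 1,
\[
\mu(V)\bar h^2\le2\int h^2\,d\mu+2\int(h-\bar h)^2\,d\mu\le N\rel\,\cE(h).
\]
Thus $\bar h\le N\rel\le N\cK$.

The function $h$ is bounded, non-negative and zero off $U$. It is a subsolution on $V$, that is, $\cE(h,\varphi)\le\int\varphi\,d\mu$ for all $\varphi\ge0$. Consequently,
\[
h(z)\le N\cK+N\ell^{-2}\int\kappa(z,y)h(y)\,dy .
\]
Split the integral according to whether $\kappa(z,y)>(\delta\ell)^{2-n}$. This gives
\[
\sup h\le N\cK+N\delta^2\sup h+N\delta^{2-n}\bar h .
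\]
For a small fixed $\delta$ we conclude that $\sup h\le N\cK$. Then \eqref{located} gives $t_x\le N\cK$. The criterion for cutoff now follows from Theorem \ref{main}.
\end{proof}

\section{Estimates on surfaces and proof of Theorem \ref{surfaces}(i)}\label{sec-surf}

In this section $V$ is a smooth closed orientable surface of genus $\gamma$, the measure $\mu$ is its area, and $X$ has generator $\Delta$. Hypotheses (H1)--(H3) are not used. The theorem of Yang and Yau \cite{YY} gives
\begin{equation}\label{yang-yau}
\mu(V)\le26(\gamma+1)\,\rel .
\end{equation}

\subsection{A connected target and an estimate in the disc}

\begin{lemma}\label{connected}
For each $x\in V$ there is a compact connected smooth subsurface $S$, with $x\notin S$ and $\pi(S)\ge1/4$, such that $U=V\setminus S$ is connected and the law of $X_{T_U}$ under $\Pp_x$ is $8$-central.
\end{lemma}

\begin{proof}
Let $\Phi$ solve $-\Delta\Phi=\delta_x-\pi$, normalized to have median zero. Thus
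\begin{equation}\label{Phi}
\cE(\Phi,f)=f(x)-\pi(f)\qquad\text{for Lipschitz }f .
\end{equation}
Choose a regular value $a\in(16D,18D)$ of $\Phi$. We claim that some component $S$ of $\{\Phi\le a\}$ has $\pi(S)\ge1/4$.

Otherwise, some union $S'$ of components satisfies $1/8\le\pi(S'\cap\{\Phi\le0\})<3/8$. The function $f=\mathbf 1_{S'}\min\{a-\Phi,a\}$ then takes each of the values $0$ and $a$ with probability at least $1/8$. So $\Var_\pi f\ge a^2/16$. But $\cE(f)=-\cE(\Phi,f)=\pi(f)\le a$ by \eqref{Phi}. This gives $a\le16D$, a contradiction.

Since $\Phi$ is subharmonic off $x$, the set $\{\Phi>a\}$ is connected. Every other component of $\{\Phi\le a\}$ borders this set, so $U$ is connected.

By \eqref{Phi} and \eqref{dirichlet}, $\cE(\Phi_-)=\pi(\Phi_-)\le(2D\cE(\Phi_-))^{1/2}$. Hence $\pi(\Phi_-)\le2D$, and $\psi=(a-\Phi)\mathbf 1_S$ satisfies $\cE(\psi)=\pi(\psi)\le20D$. Let $f$ be smooth and $u=H_Uf$. Since $u$ is harmonic in $U$ and $\Phi-a$ vanishes on $\partial U$,
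\[
u(x)-\pi(u)=\cE(\Phi,u)=-\cE(\psi,u).
\]
Using \eqref{orth}, and \eqref{dirichlet} for $f-u$, we obtain
\[
|\E_xf(X_{T_U})-\pi(f)|\le(\sqrt{20}+2)\sqrt{D\cE(f)}.
\]
This extends by approximation to continuous $f$ of finite energy. Apply it to $|f-\pi(f)|$, and note that $\sqrt{20}+3<8$.
\end{proof}

\begin{lemma}\label{disc}
Let $w\ge0$ be bounded and measurable on the unit disc $\Dd$. Suppose that, for some $\lambda>0$,
\[
\int_\Dd w\le\lambda\qquad\text{and}\qquad\int_\Dd f^2w\le\lambda\int_\Dd|\nabla f|^2\quad\text{for }f\in H^1_0(\Dd).
\]
Let $I=\int_0^{T_\Dd}w(B_t)\,dt$, where $B$ is planar Brownian motion with generator $\Delta$ started at $0$. Then $\Var I\le N\lambda(\E I+\lambda)$ with an absolute constant $N$.
\end{lemma}

\begin{proof}
The discs $U_j=\{|z|<2^{1-j}\}$, viewed in a large flat torus, form a nest at $0$ with an absolute constant. Let $\xi_j$ be as in Lemma \ref{decorrelation}, and let $g_j=G_{U_j}(0,\cdot)$. There is an absolute constant $c>0$ such that $g_j-g_{j+1}\le c$, with equality on $U_{j+1}$. As in \eqref{second},
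\[
\E\xi_j^2\le2c\lambda\int_{U_j}w .
\]
The right-hand side is at most $2\lambda\,\E\xi_{j-1}$ for $j\ge2$, and at most $2c\lambda^2$ for $j=1$. Now apply Lemma \ref{decorrelation}.
\end{proof}

\subsection{Decomposition by genus}

\begin{proof}[Proof of Theorem \ref{surfaces}(i)]
Put $\delta=\epsilon/(3\gamma+5)$. Fix $x$, and take $S$ and $U$ from Lemma \ref{connected}. Let $g=G_U(x,\cdot)$, extended by zero to $S$. Let $\sigma_s$ be the hitting time of $S_s=\{g\le s\}$, so that $\sigma_0=T_U$. Since $(g-s)_+$ is the Green function of $\{g>s\}$ with pole $x$, we have
\begin{equation}\label{levels}
\E_x\sigma_s=\int_s^\infty\mu(g>v)\,dv,\qquad \mu(g>v)\le\frac{4\rel}{v},
\end{equation}
where the inequality comes from \eqref{weak}.

\smallskip\noindent
\textbf{Step 1: at most $\gamma+1$ stages.} If $s>0$ is a regular value of $g$, then $S_s$ is a subsurface, and it is connected by the minimum principle. Its genus is nondecreasing in $s$ and is at most $\gamma$. Hence there are $k\le\gamma$ and numbers $s_0>s_1>\dots>s_{k+1}>0$ such that the genus is constant over the regular values in each interval $(s_{i+1},s_i)$. We take $s_0$ so large and $s_{k+1}$ so small that
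\[
\E_x\sigma_{s_0}+\E_x(\sigma_0-\sigma_{s_{k+1}})\le\rel .
\]

For each $i$ with $\delta s_i>4s_{i+1}$, choose regular values $a_i\in(s_{i+1},2s_{i+1})$ and $b_i\in(s_i/2,s_i)$. Then $a_i<\delta b_i$, and we call the time interval $[\sigma_{\delta b_i},\sigma_{a_i}]$ a \emph{stage}. The levels in $[s_{k+1},s_0]$ that lie in no interval $(a_i,\delta b_i)$ have total $dv/v$-measure at most $(\gamma+1)\log(4/\delta)$. By \eqref{levels},
\begin{equation}\label{outside}
\text{the expected time spent outside the stages before $T_U$ is at most $N\rel$.}
\end{equation}

\smallskip\noindent
\textbf{Step 2: each stage is concentrated.} Fix a stage, and write $a=a_i$ and $b=b_i$. Let $g(y)=\delta b$, and let $Z$ be the component of $\{a\le g\le b\}$ that contains $y$.

Because $S_b$ is connected, each component of $\{a\le g\le b\}$ is attached to $S_a$ along at least one circle. Attaching a component of genus $p$ along $p'$ circles increases the genus by $p+p'-1$. The surfaces $S_a$ and $S_b$ have the same genus. So $Z$ has genus zero and exactly one boundary circle in $\{g=a\}$.

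Near each boundary circle of $Z$ in $\{g=b\}$, the function $g$ and its harmonic conjugate are conformal cylindrical coordinates. Continue each of these cylinders to $g=+\infty$, and add a point at its end. The result is a bordered Riemann surface of genus zero with one boundary circle. We identify it conformally with $\overline\Dd$, sending $y$ to $0$. This identification is a diffeomorphism up to the boundary. The extension of $g-a$ is positive and superharmonic in $\Dd$, so Hardy's inequality gives
\begin{equation}\label{hardy}
\int_\Dd f^2\frac{|\nabla g|^2}{(g-a)^2}\le4\int_\Dd|\nabla f|^2,\qquad f\in H^1_0(\Dd).
\end{equation}

Let $w$ be the density on $\Dd$ of the restriction of $\mu$ to $Z\cap\{g<b/2\}$. It is bounded, and $\int w\le N\rel$ by \eqref{yang-yau}. Put $\chi=\min\{1,2(1-g/b)_+\}$. For $f\in H^1_0(\Dd)$, the function $f\chi$ vanishes on $\partial Z$, so it extends by zero to $V$. This extension vanishes on $S$. By \eqref{dirichlet}, conformal invariance of the energy, and \eqref{hardy},
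\[
\int_\Dd f^2w\le4\rel\,\cE(f\chi)\le4\rel\Big(2\int_\Dd|\nabla f|^2+\frac{8}{b^2}\int_Zf^2|\nabla g|^2\Big)\le136\,\rel\int_\Dd|\nabla f|^2 .
\]
Thus Lemma \ref{disc} applies with $\lambda=N\rel$.

Started at $y$, and until it leaves $Z\cap\{a<g<b/2\}$, the process $X$ is a time change of planar Brownian motion with clock $\int w(B_t)\,dt$. By optional stopping for $g$, it leaves through $\{g=b/2\}$ with probability at most $2\delta$. So $\sigma_a$ under $\Pp_y$ can be coupled with the variable $I$ of Lemma \ref{disc} in such a way that they differ with probability at most $2\delta$. With $\tau_y=\E I$, Chebyshev's inequality gives
\begin{equation}\label{stage}
\Pp_y\big(|\sigma_a-\tau_y|\ge\eta_y\big)\le3\delta,\qquad \eta_y=N\sqrt{\rel(\tau_y+\rel)} .
\end{equation}

\smallskip\noindent
\textbf{Step 3: conclusion.} Since $T_U\ge\sigma_a$, estimate \eqref{stage} and Lemma \ref{mix-exit}(i) show that
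\[
\tv_y(t)\ge1-4\delta>1-\epsilon\qquad\text{for }0\le t\le\tau_y-\eta_y-4\rel\log(1/\delta).
\]
Therefore $\tau_y\le\mix(1-\epsilon)+\eta_y+N\rel$. By Young's inequality and \eqref{rel-mix}, we get $\tau_y\le N\mix$, and so $\eta_y\le N\sqrt{\rel\mix}$.

Now use \eqref{stage} and the strong Markov property at $\sigma_{\delta b}$. With probability at least $1-3\delta$, a given stage lasts at most $\mix(1-\epsilon)+N\sqrt{\rel\mix}$. Adding the stages, and applying Markov's inequality to \eqref{outside}, we obtain
\[
\Pp_x\Big(T_U>(\gamma+1)\mix(1-\epsilon)+N\sqrt{\rel\mix}\Big)\le(3\gamma+4)\delta=\epsilon-\delta .
\]
The exit law is $8$-central. Lemma \ref{mix-exit}(ii) with $s=\rel\log(8/\delta)$ now gives the required bound for $t_x(\epsilon)$, uniformly in $x$.
\end{proof}

\appendix
\section{Proof of Theorem \ref{surfaces}(ii)}\label{app}

Let $\ell$ be large and $\Lambda=\log\ell$. The constants $N$ and $c>0$ below do not depend on $\ell$.

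\smallskip\noindent
\textbf{Step 1: the surfaces.} Fix a sphere $\Sigma$ with $\gamma+1$ holes, pairs of pants $\Pi_1,\dots,\Pi_\gamma$, and a disc $C$. Give them metrics that are flat cylinders of circumference one near the boundary circles. Take also the flat cylinders
\[
Z_i=[\ell^i,\ell^{i+1}]\times\R/\Z\quad(0\le i\le\gamma),\qquad Y_i=[0,\ell^i]\times\R/\Z\quad(1\le i\le\gamma),
\]
and call their first coordinate $s$. Glue $\Sigma,Z_0,\Pi_1,Z_1,\dots,\Pi_\gamma,Z_\gamma,C$ in a row, in the order of increasing $s$. Join the third hole of each $\Pi_i$ to $\Sigma$ by $Y_i$. With compatible orientations, this is a closed orientable surface $V$ of genus $\gamma$.

We multiply its metric by a smooth function $\beta$ with values in $(0,3]$. On each $Z_i$, let $\beta=s^{-2}$. On $\Sigma$, let $\beta$ be a fixed smooth continuation of the function on $Z_0$, with values in $(0,2]$. On the remaining part $E$ of $V$, extend $\beta$ with $\|\beta\|_{L^2(E)}$ so small that:
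\begin{itemize}
\item $\mu(E)\le1$;
\item $\int_Ef^2\,d\mu\le\cE(f)$ whenever $f$ has mean zero on $\Sigma$;
\item from every point, the expected time spent in $E$ before hitting $\Sigma$ is at most $1$.
\end{itemize}
For fixed $\ell$ this is possible, by the Sobolev inequality and the square integrability of the Green function. The energy $\cE$ does not depend on $\beta$. We have $\mu(V)\le N$ and $\pi(\Sigma)\ge c$.

\smallskip\noindent
\textbf{Step 2: $\rel\le N$.} Let $f$ have mean zero on $\Sigma$, and let $\hat f(s)$ be its mean over the circle at height $s$ in a cylinder. The trace and Poincar\'e inequalities on $\Sigma$ and $\Pi_i$, together with the Cauchy--Schwarz inequality along $Y_i$, give $\hat f(\ell^i)^2\le N\ell^i\cE(f)$ at the lower end of $Z_i$. By the one-dimensional Hardy inequality,
\[
\int_{\ell^i}^{\ell^{i+1}}\frac{\hat f(s)^2}{s^2}\,ds\le2\ell^{-i}\hat f(\ell^i)^2+8\int_{\ell^i}^{\ell^{i+1}}\hat f'(s)^2\,ds\le N\cE(f).
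\]
The Poincar\'e inequality on circles controls $f-\hat f$, and the one on $\Sigma$ controls $f$ there. Hence $\int f^2d\mu\le N\cE(f)$.

\smallskip\noindent
\textbf{Step 3: crossing times.} On $Z_i$, the process $\log s$ is a Brownian motion with drift $-1$ and variance $2t$. Such a motion ever rises by $\log2$ with probability $1/2$. Its time to fall by $a$ has mean $a$ and variance $2a$. Chebyshev's inequality gives the following.
\begin{itemize}
\item[(A)] Started in $Z_i$ at height $s\le\ell^{i+1}/2$, with probability at least $1/4$ the process first leaves $Z_i$ through its lower end, at a time within $3\sqrt\Lambda$ of $\log(s/\ell^i)$.
\end{itemize}

For $1\le i\le\gamma$, let $J_i$ consist of $\Pi_i$ and three legs: $Y_i\setminus\Sigma$, the part $\{s>\ell^i/2\}$ of $Z_{i-1}$, and the part $\{s<2\ell^i\}$ of $Z_i$. Let $J_{\gamma+1}$ consist of $C$ and the part $\{s>\ell^{\gamma+1}/2\}$ of $Z_\gamma$.
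\begin{itemize}
\item[(B)] The expected exit time from $J_i$ is at most $N$ from every point. If $i\le\gamma$ and the process starts in $\Pi_i$, it leaves through each of the three ends with probability at least $c$.
\end{itemize}
Indeed, the flux of a Green function of $J_i$ through a circle in a leg is at most $1$ in absolute value. Its circle means are therefore at most $\ell^i$. The legs contained in the cylinders $Z_j$ have area at most $N\ell^{-i}$. Together with the choice of $\beta$ on $E$, this bounds the expected exit time.

Next let $u$ be the probability of leaving through a given end, say the first. Let $l_1,l_2,l_3$ be the lengths of the legs, and let $p_1,p_2,p_3$ be the means of $u$ on the corresponding boundary circles of $\Pi_i$. Circle means of $u$ are linear along the legs, and the total flux is zero. Thus
\[
\frac{1-p_1}{l_1}=\frac{p_2}{l_2}+\frac{p_3}{l_3}.
\]
The lengths are comparable, so $\max_jp_j\ge c$. The Harnack inequality near $\Pi_i$ gives $u\ge c$ on $\Pi_i$. This proves (B).

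\smallskip\noindent
\textbf{Step 4: mixing times.} Start in $Z_\gamma$ at height $\ell^{\gamma+1}/2$. By (A) and (B), with probability at least $c$ the process descends all $\gamma+1$ cylinders $Z_i$ before it hits $\Sigma$, and takes time at least $(\gamma+1)\Lambda-N\sqrt\Lambda$ to do so. Lemma \ref{mix-exit}(i) with $U=V\setminus\Sigma$ gives, for all sufficiently small $\epsilon$,
\begin{equation}\label{ex-lower}
\mix(\epsilon)\ge(\gamma+1)\Lambda-N\sqrt\Lambda .
\end{equation}

Now start at an arbitrary point $y$. By (B), within expected time $N$ the process reaches $\Sigma$, some $\Pi_i$, or a point to which (A) applies. It can then descend at most one cylinder $Z_i$ and, if it is not yet in $\Sigma$, pass through $Y_i$. Hence it hits $\Sigma$ by time $\Lambda+N\sqrt\Lambda$ with probability at least $c$.

Fix a closed disc $\Sigma'$ in the interior of $\Sigma$. From $\Sigma$, the process hits $\Sigma'$ within time $N$ with probability at least $c$, because the conformal structure near $\Sigma$ is fixed and $\beta\le3$. For an indicator function $f$, interior parabolic estimates and Step 2 give
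\[
|P_tf(z)-\pi(f)|\le Ne^{-t/N},\qquad z\in\Sigma',\ t\ge1 .
\]
By the strong Markov property, $\tv_y(\Lambda+N\sqrt\Lambda)\le1-c$. So, for all sufficiently small $\epsilon$,
\begin{equation}\label{ex-upper}
\mix(1-\epsilon)\le\Lambda+N\sqrt\Lambda .
\end{equation}

By submultiplicativity, $\mix(\epsilon)\le\lceil\log_2(1/\epsilon)\rceil\mix$. Hence \eqref{ex-lower} and Step 2 give the product condition as $\ell\to\infty$. By \eqref{ex-lower} and \eqref{ex-upper}, the lower limit of $\mix(\epsilon)/\mix(1-\epsilon)$ is at least $\gamma+1$. By Theorem \ref{surfaces}(i), the upper limit is at most $\gamma+1$. \qed

\end{document}
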